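\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Br}{Br}
\newcommand{\UIsom}{\underline{\Isom}}
\newcommand{\kk}{\mathrm{k}^{\rm M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\mf}{\mathfrak{m}}

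\begin{document}
\title[Function fields over non-closed ground fields]{Reconstructing function fields over non-closed ground fields from mod-$\ell$ Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a function field of transcendence degree $\geq 2$, over any perfect field containing a primitive $\ell$-th root of unity, is determined up to inseparable extensions by its mod-$\ell$ abelian-by-central Galois group and its rational quotients.
We then replace the rational quotients by the single quotient which comes from the ground field.
This is done over all uncountable ground fields, and in transcendence degree $\geq 3$ over all ground fields except certain countable fields of henselian type.
We prove the same results for mod-$\ell$ Milnor K-theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

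The program of {\sc Bogomolov} \cite{Bog} asks for the reconstruction of a higher-dimensional function field over an algebraically closed field from a two-step nilpotent quotient of its pro-$\ell$ Galois group.
Over $\overline{\F}_p$ it was carried out by {\sc Bogomolov-Tschinkel} \cite{BT11} and {\sc Pop} \cite{Pop12}.
The first global result with $\Z/\ell$-coefficients is due to {\sc Topaz} \cite{Top16}.
It has three hypotheses: the transcendence degree is $\geq 5$, the \emph{rational quotients} of the Galois group are part of the data, and the ground field is algebraically closed.
A recent preprint of {\sc OpenAI} \cite{OAI} lowers the first bound to $2$ and removes the second hypothesis.

This paper is about the third hypothesis.
Over non-closed ground fields, {\sc Cadoret-Pirutka} \cite{CP} and {\sc Topaz} \cite{Top22} reconstruct fields from Milnor K-theory with integral resp.\ rational coefficients.
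For $\ell=2$, {\sc G{\l}adki-Marshall} \cite{GM} recover Abhyankar valuations of function fields over global fields.
Here we recover the field itself from mod-$\ell$ data.

Fix a prime $\ell$.
A {\bf function field} $K|k$ is a finitely generated extension of a perfect field $k$ of characteristic $\neq\ell$, with $k$ algebraically closed in $K$.
Perfectness costs nothing, since purely inseparable extensions change none of our invariants.
We write $d_K$ for the transcendence degree of $K|k$, and $K^i$ for the perfect closure of $K$.
Following \cite{Top16}, we let $\Isom^i_F(K,L)$ be the set of isomorphisms $K^i\to L^i$ which carry $k$ onto $l$, taken modulo powers of Frobenius.

We call $k$ {\bf almost $\ell$-henselian} if it has a valuation $v$ such that $vk\neq\ell\cdot vk$ and $1+\mf_v$ has finite image in $k^\times/\ell$.
Algebraic extensions of finite fields, perfect closures of Hilbertian fields, real closed fields and pseudo algebraically closed fields are \emph{not} almost $\ell$-henselian.

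\subsection{The Strategy}
The main task is to recover the one-dimensional subfields of $K$.
In \cite{OAI} this is done by bounding degrees of divisors with the Hurwitz formula.
That argument uses the fact that mod-$\ell$ data sees the genus of a curve and counts its geometric points.
Over a non-closed field, one sees only the rational $\ell$-torsion of the Jacobian, and closed points of unknown degree.

Over an uncountable field, a counting argument still gives a bound.
Over a countable field we argue differently.
We build an infinite unramified $\ell$-tower over a curve, and transfer it to $L$ one step at a time, by applying the Lefschetz theorem to residue fields of divisors.
This gives an infinite \'etale tower in which many divisors split completely.
A spectral form of the Hodge index theorem then forces these divisors to be fibers of a map to a curve.

\subsection{Main Theorem (Galois variant)}
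Assume that $k$ contains a primitive $\ell$-th root of unity.
Let $\Gc_K$ be the maximal pro-$\ell$ Galois group of $K$, and let $\Gc_K^a$ resp.\ $\Gc_K^c$ be its quotient by the second resp.\ third term of the Zassenhaus filtration.
A {\bf curve subfield} of $K$ is a relatively algebraically closed subextension of $K|k$ of transcendence degree one.
It is {\bf rational} if it has the form $k(x)$.
The {\bf rational quotients} are the maps $\Gc_K^a\to\Gc_F^a$ with $F$ rational.

Consider the isomorphisms $\Gc_L^a\to\Gc_K^a$ which lift to isomorphisms $\Gc_L^c\to\Gc_K^c$.
Let $\Isom^c_{\rm rat}$ consist of those which match the rational quotients.
Let $\Isom^c_{\rm const}$ consist of those which carry $\ker(\Gc_L^a\to\Gc_l^a)$ to a subgroup commensurable with $\ker(\Gc_K^a\to\Gc_k^a)$.
An underline denotes orbits under $(\Z/\ell)^\times$.

\begin{maintheorem}[Galois variant]\label{thm:A}
Let $K|k$ and $L|l$ be function fields with $d_K,d_L\geq 2$, whose ground fields contain a primitive $\ell$-th root of unity. Then the following hold:
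\begin{enumerate}
\item The canonical map $\Isom^i_F(K,L)\to\UIsom^c_{\rm rat}(\Gc_L^a,\Gc_K^a)$ is bijective.
\item The canonical map $\Isom^i_F(K,L)\to\UIsom^c_{\rm const}(\Gc_L^a,\Gc_K^a)$ is bijective if either
\begin{enumerate}
\item $k$ is uncountable, or
\item $d_K,d_L\geq 3$, and neither $k$ nor $l$ is almost $\ell$-henselian.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\subsection{Main Theorem (Milnor variant)}
Let $\kk_*(K)$ be the mod-$\ell$ Milnor K-ring, so that $\kk_1(K)=K^\times/\ell$.
An isomorphism $\phi:\kk_1(K)\to\kk_1(L)$ is {\bf compatible with $\kk_2$} if $\phi^{\otimes2}$ induces an isomorphism $\kk_2(K)\to\kk_2(L)$.
Among such $\phi$, let $\Isom^{\rm M}_{\rm rat}$ consist of those which match the subgroups $\kk_1(F)$ with $F$ rational.
Let $\Isom^{\rm M}_{\rm const}$ consist of those for which $\phi\,\kk_1(k)$ and $\kk_1(l)$ are commensurable.

\begin{maintheorem}[Milnor variant]\label{thm:B}
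Let $K|k$ and $L|l$ be function fields with $d_K,d_L\geq 2$. Then the following hold:
\begin{enumerate}
\item The canonical map $\Isom^i_F(K,L)\to\UIsom^{\rm M}_{\rm rat}(\kk_1(K),\kk_1(L))$ is bijective.
\item The canonical map $\Isom^i_F(K,L)\to\UIsom^{\rm M}_{\rm const}(\kk_1(K),\kk_1(L))$ is bijective if either
\begin{enumerate}
\item $k$ is uncountable, or
\item $d_K,d_L\geq 3$, and both $k$ and $l$ contain $\mu_\ell$ and are not almost $\ell$-henselian.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

Assertion (1) is the isomorphism theorem of \cite{Top16}, with no condition on the ground fields and with $5$ replaced by $2$.
The bound $2$ is optimal: a curve of positive genus over an algebraically closed field has $\kk_2=0$ and no rational curve subfields.

In (2), some condition on constants is needed, because $K$ does not determine $k$ in general.
The condition is empty when $\kk_1(k)$ and $\kk_1(l)$ are finite.
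For example, over local fields no additional data is needed in any transcendence degree $\geq2$.

One would like (2) to hold with no restrictions, and we do not prove this.
Over countable ground fields, we leave out surfaces, almost $\ell$-henselian fields, and fields without $\mu_\ell$.
Surfaces over algebraically closed fields are covered by \cite{OAI}, whose results we do not use.

\subsection{A guide through the paper}
\begin{enumerate}
\item In \S\ref{sec:ff} we collect facts about $\kk_1$ of function fields, and in \S\ref{sec:local} we transport valuations along $\phi$.
\item In \S\ref{sec:field} we show that $\phi$ comes from a field isomorphism once it respects curve subfields.
\item In \S\ref{sec:unc} we recover curve subfields over uncountable fields.
\item In \S\ref{sec:towers} we prove two results on infinite towers. They are used in \S\ref{sec:three} to recover curve subfields in transcendence degree $\geq3$.
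\item The main theorems are deduced in \S\ref{sec:proofs}.
\end{enumerate}

\section{Milnor K-theory of Function Fields}\label{sec:ff}

Models are normal and projective, and ``almost all'' means all but finitely many.
For a valuation $v$ of $K$, let $U_v\supset U^1_v$ be its units and principal units, with images $\Uf_v\supset\Uf^1_v$ in $\kk_1(K)$.
Thus $\Uf_v/\Uf^1_v=\kk_1(Kv)$.
A class is {\bf unramified} resp.\ {\bf trivial} at $v$ if it lies in $\Uf_v$ resp.\ $\Uf_v^1$.
It is {\bf geometrically trivial} at a divisorial $v$ if it is unramified and dies in $\kk_1(Kv\cdot\bar k)$.
The classes in $\kk_1(k)$ are called {\bf constant}.

A {\bf fiber} of a curve subfield $F$ is a prime divisor, on a fixed model, whose valuation is non-trivial on $F$.
Almost all fibers have ramification index prime to $\ell$ over $F$.
The following is standard. It comes from Kummer theory, the finiteness of $\HH^1(-,\Z/\ell)$ for varieties over algebraically closed fields, and spreading out from the geometric generic fiber.

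\begin{fact}\label{fact:basic}
\begin{enumerate}
\item If $M|E$ is finitely generated of characteristic $\neq\ell$, then $\kk_1(E)\to\kk_1(M)$ has finite kernel.
If $E$ is algebraically closed in $M$, this map is injective with image $\ker(\kk_1(M)\to\kk_1(M\bar E))$.
In that case, the classes unramified outside a given finite set of prime divisors of a model form a finite group modulo $\kk_1(E)$.
\item Distinct curve subfields $F_1,F_2$ have finitely many common fibers, and $\kk_1(F_1)\cap\kk_1(F_2)$ is finite modulo constants.
\item A class which is geometrically trivial at infinitely many fibers of $F$ lies in $\kk_1(F)$.
A class whose restriction to infinitely many fibers is unramified at all their divisorial valuations is unramified at all divisorial valuations of $K|F$.
\end{enumerate}
\end{fact}

\begin{fact}[Bertini]\label{fact:bertini}
Let $d_L\geq2$, let $M|L$ be finite separable with constant field $l'$, and let $Z$ be a model of $M|l'$.
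There is a hypersurface section $W$ of $Z$, geometrically integral over $l'$ and smooth if $Z$ is, with the following properties:
\begin{enumerate}
\item $W$ has ramification index and residue degree one over $L$.
\item The preimage of $W$ is geometrically irreducible in each of finitely many given geometrically irreducible $l'$-varieties, finite over $Z$ and of dimension $\geq2$.
\item $W$ meets each of finitely many given prime divisors transversally at some point of a given dense open subset.
\end{enumerate}
In particular, given a finite subgroup $A\subset\kk_1(M)$, we can arrange that $A\cdot\kk_1(l')$ injects into $\kk_1(l'(W))$.
\end{fact}

For (1), choose a closed point at which $Z$ is \'etale with trivial residue extension over a model of $L$.
Require $W$ to pass smoothly through it and to miss the rest of its fiber.
Then (1) and (3) are first-order conditions at finitely many closed points.
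So the classical Bertini theorems apply in large degree, and over finite fields one uses \cite{Poo} and \cite{ChP}.

\begin{lemma}\label{lem:descent}
Let $M$ be a finite extension of $L\bar l$, and let $E$ be a curve subfield of $M|\bar l$.
Let $A\subset\kk_1(L)$ be a subgroup which is infinite modulo constants and maps into $\kk_1(E)$.
Then a subgroup of finite index in $A$ lies in $\kk_1(F')$ for some curve subfield $F'$ of $L$.
\end{lemma}
\begin{proof}
We may assume that $M|L\bar l$ is normal.
The image of $A$ in $\kk_1(M)$ is infinite and invariant.
So $E$ is stable under $\mathrm{Aut}(M|L\bar l)$ by Fact \ref{fact:basic}(2), and $E_0=E\cap L\bar l$ is a curve subfield.
As $A$ dies in $M\bar E$, a subgroup $A_0$ of finite index dies in $L\bar E$, and hence maps into $\kk_1(E_0)$.
By Fact \ref{fact:basic}(2) again, $E_0$ is stable under $\mathrm{Gal}(\bar l|l)$.
Thus $F'=E_0\cap L$ is a curve subfield, and $A_0\subset\kk_1(F')$ by Fact \ref{fact:basic}(1).
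\end{proof}

Put $q=\#l$ if $l$ is finite, and $q=1$ otherwise.
Write $f\sim g$ if $g=f^{q^j}$ for some $j\in\Z$.
Statements like the next lemma are familiar in anabelian geometry (cf.\ \cite{Sti}).

\begin{lemma}\label{lem:top}
Let $E$ be a finitely generated extension of $l$ of transcendence degree one. Then the following hold:
\begin{enumerate}
\item If $f,g\in E^i$ are non-constant and send almost every place of $E$ to the same closed point of $\Pbb^1_l$, then $f\sim g$.
\item Let $F_1,F_2$ be transcendental subextensions of $E|l$. If $R|_{F_1}$ determines $R|_{F_2}$ for all places $R$ outside a finite set, then $F_2\subset F_1^i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Proof of (1):}
If $l$ is infinite, then $f-g$ vanishes at almost all places where $f$ has a value in $l$, so $f=g$.
Let $l$ be finite.
At least $q^m-O(1)$ geometric points $z$ have $f(z)\in\F_{q^m}$ and $g(z)=f(z)^{q^j}$ for some $|j|\leq m/2$.
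If no equation $g=f^{q^j}$ holds identically, these equations have only $O(q^{m/2})$ solutions in total. This is impossible for large $m$.

\emph{Proof of (2):}
By (1), applied in a normal closure, any two $F_1$-conjugates of a non-constant $h\in F_2$ are related by $\sim$.
They have the same degree, so they are equal.
\end{proof}

\section{The Local Theory}\label{sec:local}

From now on $d_K,d_L\geq2$, and $\phi:\kk_1(K)\to\kk_1(L)$ is an isomorphism compatible with $\kk_2$.
This section adapts the local theory of \cite{BT02}, \cite{Top17}, and the limit argument of \cite{Pop10}, to non-closed ground fields.

A {\bf character} of $K$ is a homomorphism $\kk_1(K)\to\Z/\ell$.
Let $I_v$ be the group of characters which kill $\Uf_v$, and call a character {\bf valuative} if it lies in some $I_v$.
We say that $v$ is {\bf reduced} for $0\neq\chi\in I_v$ if $\chi$ vanishes on no non-zero convex subgroup of $vK$.
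Every $v$ with $\chi\in I_v$ has a coarsening which is reduced for $\chi$.
Two characters {\bf alternate} if $\chi(x)\tau(1-x)=\chi(1-x)\tau(x)$ for all $x\neq0,1$.
This says that $\chi\wedge\tau$ factors through $\kk_2$, so it is preserved by $\phi$.
Since $\{x,-x\}=0$, linearly independent alternating characters kill $-1$.

\begin{fact}[{\cite[\S3]{Top17}}]\label{fact:cpair}
Over any field, the span of two linearly independent alternating characters contains a non-zero valuative character.
\end{fact}

If $v_1,v_2$ are incomparable with finest common coarsening $v_0$, then approximation in $Kv_0$ gives
\begin{equation}\label{eq:approx}
U^1_{v_1}\cdot U^1_{v_2}=U_{v_0}.
\end{equation}

\begin{lemma}\label{lem:reduced}
Let $v$ be reduced for $\chi$. Then the following hold:
\begin{enumerate}
\item $\Uf^1_v$ is generated by the $g\in\ker\chi$ such that $\{f,g\}=0$ for some $f\notin\ker\chi$.
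\item A character which alternates with $\chi$ kills $U^1_v$. A character which kills $\pm U_v^1$ alternates with every element of $I_v$.
\item If $v'$ is reduced for $\chi'$, then $\chi,\chi'$ alternate if and only if $v,v'$ are comparable.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $U^1_v$ is generated by the $1-m$ with $m\in\mf_v$ and $\chi(m)\neq0$.
Indeed, let $0\neq m\in\mf_v$ have $\chi(m)=0$.
As $v$ is reduced, there is an $n$ with $\chi(n)\neq0$ and $0<v(n)<v(m)$.
Then $1-m=(1-n)(1-n')$ with $v(n')=v(n)$.

This gives one inclusion in (1), and the first half of (2).
The other inclusion holds because the tame symbol $(-1)^{\chi(f)\chi(g)}g^{\chi(f)}f^{-\chi(g)}\in\kk_1(K)/\Uf^1_v$ satisfies the Steinberg relation.
The second half of (2) holds because one of $x$, $1-x$, $(x-1)/x$ lies in $U^1_v$, unless $x$ and $1-x$ are both units.

In (3), comparable valuations give alternating characters by (2).
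If $v,v'$ are incomparable and $\chi,\chi'$ alternate, then $\chi$ kills $U^1_vU^1_{v'}$.
By \eqref{eq:approx}, $v$ is then not reduced for $\chi$.
\end{proof}

\begin{lemma}\label{lem:robust}
Let $w$ be a valuation of $L$ whose residue field has two independent discrete valuations.
Then $\chi\phi$ is valuative for all $\chi\in I_w$.
\end{lemma}
\begin{proof}
Let $\chi\neq0$.
Compose $w$ with the two valuations, and choose characters $\tau_1,\tau_2$ for which the composites are reduced.
They alternate with $\chi$, but not with each other.
By Fact \ref{fact:cpair}, the span of $\chi\phi$ and $\tau_j\phi$ contains a valuative $\rho_j\neq0$.
Suppose that neither $\rho_j$ is a multiple of $\chi\phi$.
Then $\rho_1,\rho_2$ do not alternate, so their reduced valuations $v_1,v_2$ are incomparable.
Since $\chi\phi$ kills $U^1_{v_1}U^1_{v_2}$, it is valuative by \eqref{eq:approx}.
\end{proof}

An {\bf Abhyankar valuation} of $L|l$ is a non-trivial valuation $w$, trivial on $l$, such that the rational rank of $wL$ and the transcendence degree of $Lw|l$ add up to $d_L$.
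Recall that equality in Abhyankar's inequality, over any valued ground field, passes to coarsenings.
It also makes the relative value group and the residue extension finitely generated \cite[\S2]{KK}.

\begin{fact}\label{fact:limit}
Let $w$ be Abhyankar and $\chi\in I_w$. On any finite subset of $L^\times$, the character $\chi$ agrees with an element of $I_{w'}$ for some divisorial $w'$.
\end{fact}
\begin{proof}
By \cite[Theorem 1.1]{KK}, $w$ is centered at a smooth point of some variety with function field $L$, at which the given elements are units times monomials in regular parameters $t_j$.
Use the monomial valuation with positive integer weights congruent to the $\chi(t_j)$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $w$ be an Abhyankar valuation of $L|l$.
There is a coarsest valuation $u=u(w)$ of $K$ with $I_w\phi\subset I_u$, and the following hold:
\begin{enumerate}
\item $\phi\,\Uf^1_u=\Uf^1_w$. If $w'$ refines $w$, then $u(w')$ refines $u(w)$.
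\item If $Lw|l$ is transcendental, then $\phi\,\Uf_u=\Uf_w$. So $\phi$ induces an isomorphism $\phi_w:\kk_1(Ku)\to\kk_1(Lw)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The valuation rings of $K$ form a compact subset of $\{0,1\}^K$, so pointwise limits of valuative characters are valuative.
By Lemma \ref{lem:robust} and Fact \ref{fact:limit}, all elements of $I_w\phi$ are valuative.
Their reduced valuations form a finite chain by Lemma \ref{lem:reduced}(3).
Let $u$ be the finest one.
As $w$ is reduced for some element of $I_w$, Lemma \ref{lem:reduced}(1) gives $\phi\,\Uf^1_u=\Uf^1_w$.
The monotonicity in (1) is clear.

For (2), compose $w$ with two divisorial valuations of $Lw$ to get $w_1,w_2$, reduced for characters $\tau_1,\tau_2$.
Any $\rho\in I_u$ alternates with $\tau_1\phi$ and $\tau_2\phi$.
So $\rho\phi^{-1}$ kills $U^1_{w_1}U^1_{w_2}=U_w$.
Hence $I_u=I_w\phi$.
\end{proof}

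At this stage $u(w)$ may be non-trivial on $k$.
We will use the following consequence of the approximation theorem in $k(y)$.

\begin{fact}\label{fact:infinite}
Let $F$ be a curve subfield of $K$, let $y\in F\smallsetminus k$, and let $v$ be any valuation which is non-trivial on $F$.
Then $U^1_v\cap k(y)$ has infinite image in $\kk_1(K)$.
\end{fact}

\section{Recovering the Field}\label{sec:field}

We say that $\phi$ is {\bf compatible with curves} if, for every rational curve subfield $F$ of $K$, the group $\phi\,\kk_1(F)$ is commensurable with $\kk_1(F')$ for some curve subfield $F'$ of $L$, and if the same holds for $\phi^{-1}$.
We do not require $F'$ to be rational.

\begin{theorem}\label{thm:field}
If $\phi$ is compatible with curves, then $\phi$ is a scalar multiple of the map induced by a unique element of $\Isom^i_F(K,L)$.
\end{theorem}

We assume that $\phi$ is compatible with curves for the rest of this section.

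\subsection{Good elements}
Give $K$ the field topology generated by all its divisorial valuations.
A property holds for {\bf generic} elements resp.\ pairs if it holds on a dense open subset of $K$ resp.\ $K^2$.

Blowing up a smooth closed point $z$ of a model gives a divisorial valuation $v$ with $Kv=k(z)(s_1,\dots,s_{d_K-1})$.
We say that a $v$-unit $x$ is {\bf good} (at $v$) if its residue can serve as $s_1$.
Ratios of local parameters play a similar role in \cite{OAI}.
By approximation, generic elements are good.
If $x$ is good, then so are $1-x$ and $1/x$, and the following hold:
\begin{itemize}
\item[(G1)] $F_x:=k(x)$ is a curve subfield, and the kernel of $\kk_1(F_x)\to\kk_1(Kv)$ is constant.
\item[(G2)] Each place $P$ of $F_x$ is induced by a divisorial valuation of $K$, with ramification index prime to $\ell$.
\end{itemize}
For (G1), note that the algebraic closure of $k(x)$ in $K$ embeds in $k(z)(s_1)$.
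For (G2), refine $v$ by a place of $k(z)(s_1)$ above $P$.
Then apply Fact \ref{fact:limit} to two functions in $F_x$ which have order one at $P$ and no other common zero or pole.

\begin{lemma}\label{lem:match}
The following hold:
\begin{enumerate}
\item The map $w\mapsto u(w)$ is a bijection between the divisorial valuations of $L|l$ and of $K|k$.
\item For $F$ rational, $\phi\,\kk_1(F)=\kk_1(F')$. A divisorial $w$ is trivial on $F'$ if and only if $u(w)$ is trivial on $F$.
\item $\phi\,\kk_1(k)=\kk_1(l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Proof of (1):}
Refine $w$ to a composite $w_1$ of $d_L-1$ divisorial valuations.
Choose a good $t\in L$ with $w_1$ trivial on $l(t)$, and let $E\subset K$ be the curve subfield corresponding to $l(t)$.
Then $\kk_1(E)$ meets $\Uf^1_{u(w_1)}$ in a finite group.
So $u(w_1)$ is trivial on $E$ by Fact \ref{fact:infinite}.
Its value group has rational rank $\geq d_L-1$, so $d_K\geq d_L$.
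By symmetry $d_K=d_L$.
Hence $u(w_1)$ and $u(w)$ are Abhyankar, and $u(w)$ is divisorial because $I_{u(w)}$ has dimension one.
The same construction for $\phi^{-1}$ gives the inverse map.

\emph{Proof of (2):}
A divisorial $v$ is trivial on $F$ exactly when $\Uf^1_v\cap\kk_1(F)$ is finite. This gives the second assertion.

Let $A=\kk_1(F)\cap\phi^{-1}\kk_1(F')$, which has finite index in $\kk_1(F)$.
By \eqref{eq:approx}, a non-zero character of $\kk_1(F)/A$ kills $\Uf^1_P$ for at most one place $P$.
So $\kk_1(F)=A\cdot\Uf^1_P$ for almost all $P$.
For almost all fibers $w$ of $F'$, the character $w\phi$ is non-zero on $A$.
Hence each $P$ is induced by $u(w)$ for only finitely many fibers $w$.
It follows that every element of $\phi\,\kk_1(F)$ is geometrically trivial at almost all fibers of $F'$.
By Fact \ref{fact:basic}(3), it lies in $\kk_1(F')$.
The opposite inclusion is proved in the same way.

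\emph{Proof of (3):}
By (G2), $\kk_1(k)$ is the group of classes in $\kk_1(F_x)$ which are unramified at all divisorial valuations.
So $\phi\,\kk_1(k)\supset\kk_1(l)$, and we conclude by symmetry.
\end{proof}

In the rest of this section, $v$ and $w$ denote matched divisorial valuations, and a bar denotes the residue at $v$.

\subsection{The projective line}
Let $x$ be good, and let $C_x$ be the smooth projective curve of $F'_x$.
For a closed point $P$ of $\Pbb^1_k$, regarded as a place of $k(x)$, (G2) shows that $\ord_P\circ\phi^{-1}$ is a non-zero multiple of the order at a unique closed point $\beta_x(P)$ of $C_x$.
The map $\beta_x$ is injective and has cofinite image.

\begin{lemma}\label{lem:transport}
Let $x,y$ be good, with $\bar x,\bar y$ transcendental over $k$.
Suppose that $r(\bar x)=s(\bar y)$ for non-constant $r,s\in k(T)$.
Then $F'_x$ and $F'_y$ have the same algebraic closure $E$ in $Lw$, and
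$r(\beta_x^{-1}(R|_{F'_x}))=s(\beta_y^{-1}(R|_{F'_y}))$ for almost all places $R$ of $E$.
\end{lemma}
\begin{proof}
The maps $h\mapsto\phi(h(r(x)))$ and $h\mapsto\phi(h(s(y)))$ from $\kk_1(k(T))$ to $\kk_1(Lw)$ coincide.
Their image is infinite modulo constants, so the first assertion follows from Fact \ref{fact:basic}(2).
For almost all $R$, composing this map with $\ord_R$ gives a non-zero multiple of the order at each of the two points in the statement.
\end{proof}

\begin{proposition}\label{prop:line}
There is a bijection $\beta$ from the closed points of $\Pbb^1_k$ to those of $\Pbb^1_l$, fixing $0,1,\infty$, such that the following hold:
\begin{enumerate}
\item For each good $x$ there is an $x'$, unique up to $\sim$, with $l(x')^i=(F'_x)^i$ and $x'\circ\beta_x=\beta$.
\item For each $n\geq1$ prime to $\ell$ and invertible in $k$, there is a positive rational $n'$ with $\beta(P^n)=\beta(P)^{n'}$ for all $P$.
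\end{enumerate}
\end{proposition}
\begin{proof}
In this proof, a map of curves means an $l$-embedding of the perfect closures of their function fields.
Let $x$ be good at $v$, and let $y$ be good with $\bar y=r(\bar x)$.
Such a $y$ exists for each non-constant $r$.
Lemmas \ref{lem:transport} and \ref{lem:top}(2) give a map $r':C_x\to C_y$.
By (G1) and Lemma \ref{lem:match}(3), $\phi$ intertwines the pullbacks along $r$ and $r'$ modulo constants. Therefore
\begin{equation}\label{eq:equiv}
r'(\beta_x(P))=\beta_y(r(P))\quad\text{if the ramification index of $r$ at $P$ is prime to $\ell$.}
\end{equation}
For $r=T$, the map $r'$ is an isomorphism, since Lemma \ref{lem:top}(2) applies in both directions.
If $x,y$ are good at different valuations, then some $z$ has the residue of $x$ at the first and the residue of $y$ at the second.
Hence all pairs $(C_x,\beta_x)$ are isomorphic to one pair $(C,\beta)$.
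Each $r$ then gives a map $r':C\to C$ satisfying \eqref{eq:equiv}.

Take $r=T^n$, with $n>1$ as in (2), so that \eqref{eq:equiv} holds for all $P$.
Since $r$ is not injective on closed points, $r'$ has separable degree $\delta>1$.
The preimages of $\beta(0)$ and $\beta(\infty)$ under all iterates of $r'$ lie in one finite set.
If $C$ has genus $g$, then the Hurwitz formula for the $m$-th iterate gives
\[ 2g-2\geq\delta^m\big(2g-2+\deg\beta(0)+\deg\beta(\infty)\big)-O(1). \]
So $g=0$, and both points are rational.
Taking $r=1-T$ shows that $\beta(1)$ is rational too.
We may thus assume that $C=\Pbb^1_l$ and that $\beta$ fixes $0,1,\infty$.

Suppose that a closed point is missed by $\beta$.
Its minimal polynomial then corresponds to an everywhere unramified class of $k(T)$, contrary to Lemma \ref{lem:match}(3).
So $\beta$ is bijective.
Now (1) holds, with uniqueness coming from Lemma \ref{lem:top}(1).
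Finally, $(T^n)'$ fixes $1$ and has its only zero and pole at $0$ and $\infty$. This gives (2).
\end{proof}

\subsection{The field operations}

\begin{lemma}\label{lem:product}
Let $x,y$ be algebraically independent over $k$, with $x$, $y$ and $z=xy$ good.
Then $z'=x'^{\,q^i}y'^{\,q^j}$ for some $i,j\in\Z$.
\end{lemma}
\begin{proof}
Let $n$ be as in Proposition \ref{prop:line}(2), and let $P$ be the closed point of a primitive $n$-th root of unity.
Let $w$ be a fiber of $F'_x$ over $\beta_x(P)$.
For large $n$, the valuation $w$ is trivial on $F'_y$ and $F'_z$, and $v$ induces $P$ on $F_x$.
Then $\bar z^n=\bar y^n$.
By Lemmas \ref{lem:transport} and \ref{lem:top}(1), there is a $j$ such that
\[ x'^{\,n'}=1\quad\text{and}\quad (z'/y'^{\,q^j})^{n'}=1\quad\text{in }(Lw)^i. \]
The degrees of the polar divisors of $y'$ and $z'$ on these geometric fibers are bounded above and away from zero.
So $j$ is bounded, and one value of $j$ occurs for infinitely many primes $n$.
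For this value, $z'/y'^{\,q^j}\in(F'_x)^i$.

In the same way $z'/x'^{\,q^i}\in(F'_y)^i$ for some $i$.
Hence $z'=c\,x'^{\,q^i}y'^{\,q^j}$ with $c\in l^\times$.
The displayed equations give $\beta^{-1}(c)^n=1$ for infinitely many primes $n$, so $c=1$.
\end{proof}

\begin{proposition}\label{prop:sigma}
There is a field embedding $\sigma:K\to L^i$ such that $w\circ\sigma$ is equivalent to $v$ for all matched $v,w$.
\end{proposition}
\begin{proof}
Fix a good $x$ and a choice of $x'$.
For generic $y$, Lemma \ref{lem:product} lets us normalize $y'$ uniquely by $(xy)'\sim x'y'$.

Let $(y_1,y_2)$ be a generic pair.
Then there is a $v$ with $v(y_1)=1$ at which $x$, $y_2$, $xy_2$ have transcendental residues, and likewise with the indices exchanged.
Thus $x',y_1',y_2'$ are multiplicatively independent, and Lemma \ref{lem:product} gives
\[ x'\cdot(y_1y_2)'\ \sim\ (xy_1y_2)'\ \sim\ x'y_1'y_2'^{\,q^j}\ \sim\ x'y_1'^{\,q^i}y_2'. \]
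It also shows that $(y_1y_2)'$ is a monomial in $y_1',y_2'$.
Comparing exponents, we get $(y_1y_2)'=y_1'y_2'$.

Let $f\in K^\times$.
For generic pairs we have $(fy_1)'/(fy_2)'=(y_1/y_2)'=y_1'/y_2'$.
So $(fy)'/y'$ takes a single value $\sigma(f)$ for generic $y$.
The map $\sigma$ is multiplicative, and $\sigma(y)=y'$ for generic $y$.

For generic $y$, the points over $0,1,\infty$ show that $\sigma(1-y)$ and $\sigma(1-1/y)$ are Frobenius twists of $1-y'$ and $1-1/y'$.
Their ratio is $\sigma(-y)=\pm y'$, so both twists are trivial.
Thus, for fixed $f\neq0$ and generic $y$, we have $\sigma(f-y)=\sigma(f)-\sigma(y)$ and $\sigma(y-f)=\sigma(y)-\sigma(f)$.
In particular $\sigma(-1)=-1$, and these formulas also hold for $f=0$ if we put $\sigma(0)=0$.
Expanding $\sigma(f+g-y)=\sigma(f-(y-g))$ shows that $\sigma$ is additive.

Finally, each element of $\mf_v$ is a difference of two generic elements $y$ with $v(y)=1$.
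These satisfy $w(y')>0$, because $\beta(0)=0$.
So $\sigma(\mf_v)\subset\mf_w$, and the two rank-one valuations are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
We first show that an embedding $\theta:K\to K^i$ which fixes every divisorial valuation is a power of Frobenius.
If $x$ is good, then $\theta(x)$ is a unit at all divisorial valuations of $K|F_x$, so it lies in $F_x^i$.
By (G2), it has the same points over $0,1,\infty$ as $x$, so it is a Frobenius twist of $x$.
Comparing $x$, $y$ and $xy$ shows that the twist is the same for generic $y$.
These elements generate $K$, which proves the claim.

Now let $\sigma$ and $\tau$ be given by Proposition \ref{prop:sigma} for $\phi$ and $\phi^{-1}$.
Both composites are powers of Frobenius, so $\sigma$ extends to an isomorphism $K^i\to L^i$.
It carries $k$ onto $l$, since these fields are the intersections of the divisorial valuation rings.

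The automorphism $\psi=\sigma^{-1}\phi$ of $\kk_1(K)$ preserves each $\Uf^1_v$.
Suppose that $\psi f\notin\langle f\rangle$ for some $f$.
Then Fact \ref{fact:bertini}, applied to $K(\sqrt[\ell]{f})|K$, gives a $v$ at which $f$ is trivial and $\psi f$ is not. This is a contradiction.
So every class is an eigenvector, and $\psi$ is a scalar.

For uniqueness, an element of $\Isom^i_F(K,K)$ which acts as a scalar fixes every divisorial valuation, so it is trivial.
\end{proof}

\section{Recovering Curve Subfields over Uncountable Fields}\label{sec:unc}

The passage from a bounded family of divisors to a curve subfield below is the incidence argument of \cite{OAI}.

\begin{theorem}\label{thm:unc}
If $k$ is uncountable and $\phi\in\Isom^{\rm M}_{\rm const}$, then $\phi$ is compatible with curves.
\end{theorem}
\begin{proof}
Put $H=\phi\,\kk_1(k)\cdot\kk_1(l)$, which is finite modulo constants.
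Let $x\in K\smallsetminus k$, and put $g_a=\phi(x-a)$ for $a\in k$.
These classes are uncountable modulo constants.
So they ramify along uncountably many prime divisors of $Y_{\bar l}$, where $Y$ is a model of $L$.
In particular $l$ is uncountable.
Taking a residue in the Steinberg relation for $\frac{x-a}{b-a}+\frac{x-b}{a-b}=1$, we obtain:
\begin{itemize}
\item[$(*)$] If $g_a$ is ramified at $w$, while $g_b$ and $H$ are not, then $g_b/\phi(a-b)$ is trivial at $w$.
\end{itemize}

Infinitely many of our prime divisors have the same degree.
So infinitely many of them form a dense subset of an irreducible subvariety $S$ of a Hilbert scheme.
By $(*)$, for each $b$ there is an $h_b\in H$ such that $g_bh_b$ is trivial on a dense set of members of $S$.
It is then trivial on the geometric generic member.

Fix a countably infinite set of $b$.
As $l$ is uncountable, we may replace $S$ by a curve in $S$ and keep this property for all these $b$.
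The function field $M$ of the total space is then finite over $L\bar l$.
By Fact \ref{fact:basic}(1), the $g_bh_b$ map into $\kk_1(E)$, where $E$ is the algebraic closure of $\bar l(S)$ in $M$.
Lemma \ref{lem:descent} gives a curve subfield $F'_x$ of $L$ such that some $g_a$ ramifies at each of infinitely many fibers of $F'_x$.
By $(*)$ and Fact \ref{fact:basic}(3), we have $g_b\in H\cdot\kk_1(F'_x)$ for \emph{all} $b\in k$.

Next we show that $\phi(f(x))\in H\cdot\kk_1(F'_x)$ for every non-zero polynomial $f$, by induction on its degree.
Let $y=f(x)\notin k$.
For each $a$, the element $y-f(a)$ is $x-a$ times a polynomial of smaller degree.
So $\phi(y-f(a))$ lies in both $H\cdot\kk_1(F'_x)$ and $H\cdot\kk_1(F'_y)$.
By Fact \ref{fact:basic}(2), $F'_y=F'_x$, which completes the induction.

Now let $x,y$ be non-constant elements of one curve subfield $F$.
For infinitely many fibers $w$ of $F'_x$, the valuation $u(w)$ is non-trivial on $F$.
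By Fact \ref{fact:infinite}, $\Uf^1_w\cap\kk_1(F'_y)$ is infinite, so $w$ is a fiber of $F'_y$.
Hence $F'_x=F'_y=:F'$, and $\phi\,\kk_1(F)\subset H\cdot\kk_1(F')$.
Applying the same result to $\phi^{-1}$ and $F'$, and using Fact \ref{fact:basic}(2), we get commensurability.
\end{proof}

\section{Infinite Towers}\label{sec:towers}

\subsection{Curves which split in an \'etale tower}
The next result is in the spirit of {\sc Nori}'s weak Lefschetz theorem \cite{Nor}.
Its proof rests on the principle that the second eigenvalue of a large connected graph of bounded degree has small multiplicity (cf.\ \cite{JTYZZ}).

\begin{proposition}\label{prop:hodge}
Let $S$ be a smooth projective surface over an algebraically closed field.
Put $c=e+4g$, where $e$ is its topological Euler characteristic and $g$ is the genus of a smooth hyperplane section.
Let $D_1,\dots,D_m$ be distinct irreducible curves on $S$, with $m>c$.
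Suppose that their generic points split completely in connected \'etale covers $S_1\leftarrow S_2\leftarrow\cdots$ of $S$ of unbounded degree.
Then the matrix $(D_a\cdot D_b)$ is negative semidefinite.
\end{proposition}
\begin{proof}
We may assume that $S_n\to S$ is Galois with group $G_n$. Put $G=\varprojlim G_n$.
We have $e(S_n)=e|G_n|$, and $b_1(S_n)\leq2g|G_n|$ by the Lefschetz theorem.
So $b_2(S_n)\leq c|G_n|$.

Choose compatible components $D_{a,n}\subset S_n$ over $D_a$.
Let $M_n$ be the intersection matrix of the $m|G_n|$ distinct curves $\gamma D_{a,n}$.
Its kernel has dimension $\geq(m-c)|G_n|$.
By the Hodge index theorem, it has at most one positive eigenvalue.

The integer-valued functions $\gamma\mapsto D_{a,n}\cdot\gamma D_{b,n}$ are compatible under summation along the fibers of $G_{n+1}\to G_n$.
They are non-negative, except for the value $D_{a,n}^2$, which is $\geq-2-K_S\cdot D_a$.
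Hence they come from finitely supported functions on $G$.
These define a bounded self-adjoint $G$-equivariant operator $M$ on the square-summable real functions on the discrete set $G\times\{1,\dots,m\}$.
Its off-diagonal entries are non-negative.

Let $\mu$ be the sum of the spectral measures of $M$ at the $m$ basis vectors $(1,a)$.
Let $\mu_n$ be the eigenvalue counting measure of $M_n$, divided by $|G_n|$.
These measures have uniformly bounded supports, and each moment of $\mu_n$ equals that of $\mu$ for large $n$.
So $\mu_n\to\mu$ weakly, and therefore
\[ \mu\big((0,\infty)\big)=0,\qquad\mu(\{0\})\geq m-c>0. \]
Thus $M\leq0$, and $M$ has a non-zero kernel.

Regard $G\times\{1,\dots,m\}$ as a graph whose edges are the non-zero off-diagonal entries of $M$.
If $M\xi=0$, then $\langle M|\xi|,|\xi|\rangle\geq\langle M\xi,\xi\rangle=0$, so $M|\xi|=0$.
Hence if $\xi$ vanishes at a vertex, it vanishes on the whole component of that vertex.
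So some component $\mathcal K$ carries a positive unit vector $\xi\in\ker M$, and this vector is unique.
It is then invariant under the stabilizer of $\mathcal K$ in $G$.
As $\xi$ is square-summable, this stabilizer is finite.
It has at most $m$ orbits on $\mathcal K$, so $\mathcal K$ is finite.

The non-zero effective real divisor $\Delta=\sum\xi(\gamma,a)D_a$ satisfies $\Delta\cdot D_b=0$ for all $b$.
In particular $\Delta^2=0$.
By the Hodge index theorem, $\Delta^\perp$ is negative semidefinite.
\end{proof}

\subsection{A tower over the line}
We recall the Golod-Shafarevich inequality (see \cite{Ers}).
Suppose that a pro-$\ell$ group has $d$ generators, and countably many relations of Zassenhaus depths $m_j\geq1$.
If $1-dt+\sum_jt^{m_j}<0$ for some $0<t<1$, then the group is infinite.
The idea of splitting infinitely many places by means of deep relations is due to {\sc Hajir-Maire-Ramakrishna} \cite{HMR}.

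Assume that $\mu_\ell\subset k$, and let $k_0$ be the algebraic closure of the prime field in $k$.
Our valuations may be non-trivial on $k_0$, so in characteristic zero we need a tower over a ring of integers.

\begin{proposition}\label{prop:tower}
Let $R=\F_p(\mu_\ell)$ if $\Char k=p>0$, and $R=\Z[\mu_\ell,1/N]$ for a suitable $N$ otherwise.
There exist:
\begin{itemize}
\item the complement $U\subset\mathbb A^1_R$ of the zeros of a monic polynomial;
\item a torsor $\Tc$ over $U$ under an infinite pro-$\ell$ group $\Gamma$;
\item a finite set $V\ni-1$ of non-zero elements of $R[T]$;
\item an infinite set $\Sigma$ of monic irreducible elements of $R[T]$,
\end{itemize}
with the following properties:
\begin{enumerate}
\item $\Tc$ is connected over each geometric fiber of $U\to\Spec R$.
\item Let $(M,u)$ be a henselian field containing $k$, of residue characteristic $\neq\ell$.
Let $x\in M$ be transcendental over $k$, with $f(x)\in M^{\times\ell}$ for all $f\in V$.
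Then the fiber $\Tc_x$ is unramified at $u$.
\item In (2), suppose also that $uk$ is $\ell$-divisible and that $u(P(x))\notin\ell\cdot uM$ for some $P\in\Sigma$.
Then $u(x)\geq0$, and $\Tc_x$ comes from a torsor over $k_0$.
If $\kk_1(k_0)$ is finite, then $\Tc_x$ is trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n$ be large. Cohomology has coefficients in $\Z/\ell$.

In characteristic $p$, let $V$ consist of $-1$ and $n$ monic irreducible polynomials, one of which is $T$.
Let $U$ be the complement of their zeros, and put $X=\Pbb^1_R$.

In characteristic zero, put $N=\ell\cdot n!$ and $U=\mathbb A^1_R\smallsetminus\{1,\dots,n\}$.
Let $V$ consist of $-1$, the primes $\leq n$, and $T-1,\dots,T-n$.
Obtain $X$ from the projective line over $\Z[\mu_\ell,1/\ell]$ by repeatedly blowing up the closed points at which two of the sections $1,\dots,n$ meet.
Each prime power below $n$ contributes $O(n)$ exceptional curves.

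In both cases $X$ is regular, and $X\smallsetminus U$ is a normal crossings divisor with $o(n^2)$ components.
These components have local equations which are monomials in the elements of $V$.
In characteristic zero, the equations have the form $p$, $(T-i)/p^j$ or $p^j/(T-i)$.
Moreover, $\HH^1(\Spec R)$ and $\HH^2(\Spec R)$ have dimension $o(n)$.
The Gysin sequence then gives $\dim\HH^1(U)\geq n$ and $\dim\HH^2(U)=o(n^2)$.
So a minimal presentation of the pro-$\ell$ fundamental group $\Pi$ of $U$ has $\geq n$ generators and $o(n^2)$ relations.
We define $\Gamma$ by imposing three more sets of relations on $\Pi$:
\begin{enumerate}
\item[(a)] The $\ell$-th power of an inertia generator, for each component of $X\smallsetminus U$.
\item[(b)] A set of $o(n)$ elements on which no non-zero class from $\HH^1(\Spec R)$ vanishes identically.
\item[(c)] In characteristic $p$: the Frobenius elements at a set $\Sigma$ of closed points of $U$, chosen by Chebotarev's theorem so that these elements tend to $1$ rapidly.

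In characteristic zero, let $\Sigma$ consist of polynomials $T-a$ with integers $a>n$.
If $\kk_1(k_0)$ is infinite, we impose nothing more.
Otherwise $\Gc_{k_0}$ has finitely many generators $\gamma_j$, and each $a$ gives a map $s_a:\Gc_{k_0}\to\Pi$.
By compactness, we can choose $\Sigma$ so that each sequence $(s_a(\gamma_j))_a$ converges rapidly to some $\delta_j$.
We impose the $\delta_j$ and all $s_a(\gamma_j)\delta_j^{-1}$.
\end{enumerate}
There are $o(n)$ relations of depth $\geq 1$ and $o(n^2)$ relations of depth $\geq2$, and the remaining ones are as deep as we like.
At $t=2/n$, the Golod-Shafarevich series is $\leq-1+o(1)$.
So $\Gamma$ is infinite.

\emph{Proof of (1):}
The kernel of restriction from $\HH^1(U)$ to a geometric fiber is $\HH^1(\Spec R)$.
By (b), this kernel meets $\HH^1(\Gamma)$ trivially.
So the fundamental group of the fiber surjects onto the pro-$\ell$ group $\Gamma$.

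\emph{Proof of (2):}
The point $x$ extends to a point of $X$ over the valuation ring.
Near its center, adjoin $\ell$-th roots of the boundary equations.
By (a) and Abhyankar's lemma, $\Tc$ extends to an \'etale torsor on this cover of $X$.
Our point lifts to the cover, by the assumption on $V$.

\emph{Proof of (3):}
In characteristic $p$, we have $u(x)\in\ell\cdot uM$.
This forces $u(P(x))>0$, so $\Tc_x$ is trivial by (c).

In characteristic zero, write $P=T-a$.
For $1\leq i\leq n$, the value $u(x-a)$ differs from both $u(x-i)$ and $u(a-i)$, as these lie in $\ell\cdot uM$.
Hence $u(x-a)>u(a-i)\geq0$.
So $x$ and $a$ have the same reduction in $X$, and they have lifts to the above cover with the same reduction.
Thus $\Tc_x\cong\Tc_a$ over $M$, and the last assertion follows from (c).
\end{proof}

\section{Recovering Curve Subfields in Higher Dimensions}\label{sec:three}

In this section we assume the hypotheses of Theorem \ref{thm:B}(2)(b), and we let $\phi\in\Isom^{\rm M}_{\rm const}$.

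\subsection{Residue fields}

\begin{lemma}\label{lem:quasi}
Let $w$ be an Abhyankar valuation of $L|l$, and put $u=u(w)$. Then the following hold:
\begin{enumerate}
\item $\Uf^1_u\cap\kk_1(k)$ is finite, and $uk$ is $\ell$-divisible.
\item $Ku|ku$ is finitely generated. Its transcendence degree is $\geq2$ if $w$ is divisorial.
\item $\Char Ku\neq\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Proof of (1):}
The group $\Uf^1_w\cap\kk_1(l)$ is finite, and $k$ is not almost $\ell$-henselian.

\emph{Proof of (2):}
Refine $w$ to $w_1$ of rational rank $d_L$, and put $u_1=u(w_1)$.
By (1), the group $u_1K/u_1k$ has rational rank $\geq\dim I_{u_1}\geq d_L$.
So $d_K\geq d_L$, and equality holds by symmetry.
Thus Abhyankar's inequality is an equality for $u_1$, and hence for $u$.
If $w$ is divisorial, then $uK/uk$ has rank $\dim I_u=1$.

\emph{Proof of (3):}
The condition $u(\ell)=0$ is closed.
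By the limit argument in Proposition \ref{prop:local}, we may therefore assume that $w$ is divisorial.
Choose $w$-units $s,t$ whose residues are regular parameters at a smooth point of codimension two on a model of $Lw$, with $1-s$ non-trivial at $w$.
Let $f,g,h\in U_u$ represent the preimages under $\phi$ of $1-s$, $s$ and $1-(1-s)(1+t)^\ell$.
Then $\{f,g\}=\{f,h\}=0$.

Suppose that $\Char Ku=\ell$.
Extend $d\log:\Uf_u\to\Omega^1_{Ku}$ to a homomorphism $\lambda$ on $\kk_1(K)$.
Then $\lambda\wedge\lambda$ satisfies the Steinberg relation, and $\lambda(f)\neq0$.
Hence $d\bar g\wedge d\bar h=0$.
On the other hand, refine $w$ by the lexicographic $(s,t)$-valuation.
By Proposition \ref{prop:local}, we get a valuation of $Ku$ at which the values of $\bar g,\bar h$ are independent modulo $\ell$.
So $\bar g,\bar h$ are $\ell$-independent in $Ku$, which means that $d\bar g\wedge d\bar h\neq0$. This is a contradiction.
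\end{proof}

Let $w$ be divisorial and $v=u(w)$.
For a divisorial valuation $\nu$ of $Lw$, let $u_\nu$ be the valuation of $Kv$ induced by $u(\nu\circ w)$.
The map $\phi_w$ matches the classes which are unramified resp.\ trivial at $u_\nu$ with those at $\nu$.
Let $l_w$ be the algebraic closure of $l$ in $Lw$.

\begin{lemma}\label{lem:const}
Suppose that $\kk_1(k_0)$ is infinite, so that $\Char k=0$.
Then every valuation $u(w')$ is trivial on $k_0$.
Let $k_w$ be the algebraic closure of $\Q$ in $Kv$.
If $-1\in(Kv)^{\times\ell}$, then $\phi_w\,\kk_1(k_w)\subset\kk_1(l_w)$.
\end{lemma}
\begin{proof}
For a non-trivial valuation of $k_0$, the principal units have finite index in $\kk_1(k_0)$.
So the first assertion follows from Lemma \ref{lem:quasi}(1).

\emph{Step 1.}
Let $\kappa$ be the algebraic closure of $kv$ in $Kv$.
Let $B\subset\kk_1(Lw)$ consist of the classes unramified at all divisorial valuations. It contains $\kk_1(l_w)$ with finite index.
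By Lemma \ref{lem:quasi}(1), $\phi_w\,\kk_1(\kappa)\subset B$.
We claim that this inclusion also has finite index.

Let $\pi$ be a divisorial valuation of $Kv|kv$, and let $\pi\circ v$ be reduced for $\chi$.
By Lemma \ref{lem:robust}, $\chi\phi^{-1}$ is valuative.
By Lemma \ref{lem:reduced}, its reduced valuation $w'$ refines $w$, and $\Uf^1_{w'}=\phi\,\Uf^1_{\pi\circ v}$.
This group meets $\kk_1(l)$ in a finite group, so $w'l$ is $\ell$-divisible.
Hence $\phi_w^{-1}\kk_1(l_w)$ is unramified at every $\pi$, and the claim follows from Fact \ref{fact:basic}(1).

\emph{Step 2.}
For $1\neq c\in\kk_1(k_w)$, the norms from $k_w(\sqrt[\ell]{c})$ have infinite image in $\kk_1(k_w)$.
Indeed, this image is the kernel of a map from the infinite group $\kk_1(k_w)$ to $\Br(k_w)[\ell]$.
The latter group embeds in the product of the local Brauer groups, each having $\ell$-torsion of order $\leq\ell$.
If only finitely many of these are non-zero, we are done.
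Otherwise, since $k_w$ has no real place, infinitely many local groups $\kk_1$ have dimension $\geq2$.
Each of them contains a non-trivial local norm, and we conclude by weak approximation.

\emph{Step 3.}
Suppose that $c\in\kk_1(k_w)$ has $\phi_wc\notin\kk_1(l_w)$.
Then there are infinitely many such $c$.
Apply Fact \ref{fact:bertini} to $Lw(\sqrt[\ell]{\phi_wc})$.
We get a divisorial $\nu$ whose residue field has constant field $l_w$, such that the kernel of restriction on $B$ is exactly $\langle\phi_wc\rangle$.

Thus the principal units of $u_\nu|_\kappa$ have image $1$ or $\langle c\rangle$ in $\kk_1(\kappa)$.
These valuations of $\kappa$ have $\ell$-divisible value groups, and $\kk_1(\kappa)$ is infinite.
So they are pairwise comparable by \eqref{eq:approx}, and the second case occurs for at most one line $\langle c\rangle$.
Choose $c$ outside this line.
Writing $\kappa'=\kappa u_\nu$, we then have $\kk_1(\kappa)\cong\kk_1(\kappa')$.

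The residue field of $u_\nu$ is finitely generated over $\kappa'$, and it contains $\kappa''=\kappa'(\sqrt[\ell]{c})$.
By Lemma \ref{lem:quasi}(1), $\kk_1(\kappa'')$ maps with finite kernel to the everywhere unramified classes of the residue field of $\nu$.
By Step 1, the image of $\kk_1(\kappa')$ already has finite index among those classes.
So $\kk_1(\kappa')\to\kk_1(\kappa'')$ has finite cokernel.
The norm kills the image of this map, so the norm has finite image.
This contradicts Step 2.
\end{proof}

\subsection{Transferring the tower}
Let $F$ be a curve subfield of $K$, and fix $x\in F\smallsetminus k$.
We use the notation of Proposition \ref{prop:tower}.
Let $Y$ be a model of $L$.
By {\sc de Jong} \cite[Theorem 4.1]{dJ}, there is a generically \'etale map $Z\to Y_{\bar l}$, with $Z$ smooth, projective and connected, such that $\phi(f(x))$ dies in $\bar l(Z)$ for all $f\in V$.

The classes $\phi(P(x))$, $P\in\Sigma$, generate an infinite group modulo constants.
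So they ramify along infinitely many prime divisors of $Y$.
After passing to an infinite subset of $\Sigma$, we can choose distinct prime divisors $w_P$ of $Y$, and prime divisors $D_P$ of $Z$ above them, such that $\phi(P(x))$ ramifies along $D_P$.

\begin{proposition}\label{prop:step}
Let $\Sigma_0\subset\Sigma$ be finite and non-empty, and let $Z'\to Z$ be a connected finite \'etale cover.
Let $D_1,\dots,D_m$ be the prime divisors of $Z'$ above the $D_P$ with $P\in\Sigma_0$.
Then $Z'$ has a connected \'etale $\Z/\ell$-cover in which the generic points of all the $D_j$ split completely.
\end{proposition}
\begin{proof}
Only finitely many classes in $\kk_1(k(x))/\kk_1(k)$ become unramified on $Z'$.
So we can choose $g\in\Z[T]$ such that $\phi(g(x))$ and $\phi(g(x)+1)$ are ramified on $Z'$.
In characteristic zero we require the same of $\phi(1+N/g(x))$.

Choose a finite extension $l'|l$ over which our data are defined.
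This includes $Z'$, the $D_j$, the $\ell$-th roots of the $\phi(f(x))$, and the finitely many \'etale $\Z/\ell$-covers of $Z'$.
By Fact \ref{fact:bertini}, there is a smooth hypersurface section $W$ of $Z'$ over $l'$ such that:
\begin{itemize}
\item $W$ is unramified over a divisorial valuation $w$ of $L$ with $Lw=l'(W)$.
\item The classes chosen above remain ramified on $W$.
\item $\nu_j=W\cap D_j$ is geometrically irreducible, and $\phi(P(x))|_W$ ramifies along it for some $P\in\Sigma_0$.
\item A class in $\HH^1(Z',\Z/\ell)$ which is geometrically trivial at $\nu_j$ is trivial at $D_j$.
\end{itemize}

Put $v=u(w)$.
The $f(x)$, $f\in V$, are trivial at $v$.
By Lemma \ref{lem:quasi}, Proposition \ref{prop:tower}(2) applies to the henselization of $K$ at $u(\nu\circ w)$ for every prime divisor $\nu$ of $W$.
Proposition \ref{prop:tower}(3) applies when $\nu=\nu_j$.

In particular $v(x)\geq0$, so one of $g(x)$, $g(x)+1$ is a $v$-unit.
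Its residue ramifies at some $u_\nu$, whose value group on $kv$ is $\ell$-divisible.
Hence the residue $\bar x$ is transcendental over $kv$.
In characteristic zero we also have $v(N)=0$, since $1+N/g(x)\notin U^1_v$.
So $\bar x$ is a point of $U$, and $\Tc_{\bar x}$ defines a map $\rho:\Gc_{Kv}\to\Gamma$.
By Proposition \ref{prop:tower}(1) and Lemma \ref{lem:quasi}(2), the Galois group of $Kv\cdot\overline{kv}$ has open, hence infinite, image under $\rho$.

We claim that there is a non-trivial $y\in\kk_1(Kv)$ such that $\phi_wy$ is unramified on $W$, trivial at $\nu_1$, and geometrically trivial at every $\nu_j$.

\emph{Case 1: $\kk_1(k_0)$ is finite.}
Let $y$ be the Kummer class of a non-zero homomorphism from the image of $\rho$ to $\Z/\ell$.
It is unramified at all $u_\nu$ and trivial at all $u_{\nu_j}$, as required.

\emph{Case 2: $\kk_1(k_0)$ is infinite.}
Let $H$ be the image of $\Gc_{Kv}$ in $\Gamma\times\Gc_{k_w}$.
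The projection $H\to\Gc_{k_w}$ has infinite kernel, and the inertia group of each $u_\nu$ dies in $H$.
Let $H_j\subset H$ be a decomposition group of $u_{\nu_j}$.
It injects into $\Gc_{k_w}$, by Proposition \ref{prop:tower}(3).
By Lemma \ref{lem:const} and the geometric irreducibility of $\nu_j$, no non-trivial class of $\kk_1(k_w)$ is trivial at $u_{\nu_j}$.
Hence $H_j\to\Gc_{k_w}$ is also surjective.

So $H_1$ is a proper subgroup of the pro-$\ell$ group $H$.
Let $y$ be the Kummer class of a non-zero homomorphism $H\to\Z/\ell$ which kills $H_1$.
At each $u_{\nu_j}$, it agrees with a class from $\kk_1(k_w)$.
By Lemma \ref{lem:const}, this proves the claim.

The class $\phi_wy$ is not in $\kk_1(l')$, as it is non-trivial but dies on the geometrically irreducible divisor $\nu_1$.
So it gives a non-zero element of $\HH^1(W_{\bar l},\Z/\ell)$.
Since $d_L\geq3$, this group equals $\HH^1(Z',\Z/\ell)$ by the weak Lefschetz theorem.
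The resulting cover of $Z'$ splits at each $D_j$, by the choice of $W$.
\end{proof}

\begin{theorem}\label{thm:three}
The isomorphism $\phi$ is compatible with curves.
\end{theorem}
\begin{proof}
Fix a very ample divisor $A$ on $Z$.
The constant $c$ of Proposition \ref{prop:hodge} is the same for all smooth surfaces cut out by $d_L-2$ members of $|A|$.
Let $\Sigma_0\subset\Sigma$ be finite with $\#\Sigma_0>c$.
Iterating Proposition \ref{prop:step}, we get an infinite connected \'etale tower over $Z$ in which the $D_P$, $P\in\Sigma_0$, split completely.
This tower stays connected over a general surface $S$ as above, and the curves $D_P\cap S$ split completely in it.
By Proposition \ref{prop:hodge}, the form $D\cdot D'\cdot A^{d_L-2}$ is therefore negative semidefinite on the span of \emph{all} the $D_P$.

A negative semidefinite space of finite dimension has no infinite family of vectors with pairwise positive products.
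By Ramsey's theorem, infinitely many $D_P$ are thus pairwise disjoint.
We now use a theorem of {\sc Bogomolov-Pirutka-Silberstein} \cite{BPS}: on a normal proper variety over an algebraically closed field, an infinite family of pairwise disjoint connected divisors lies in the fibers of a map onto a curve.
So infinitely many $D_P$ are fibers of a curve subfield $E$ of $\bar l(Z)$.

Let $f\in\kk_1(F)$, and let $P$ be such that $\phi f$ is unramified at $w_P$. This holds for almost all $P$.
Let $\nu$ be a divisorial valuation of $Lw_P$, and put $u=u(\nu\circ w_P)$.
Since $uk$ is $\ell$-divisible and $F|k$ has transcendence degree one, $uF/\ell$ has dimension $\leq1$.
So on $\kk_1(F)$, every element of $I_{\nu\circ w_P}\phi$ is a multiple of the non-zero character $w_P\phi$.
It follows that the restriction of $\phi f$ to $w_P$ is unramified at every $\nu$.

By Fact \ref{fact:basic}(3), $\phi f$ is unramified at all divisorial valuations of $\bar l(Z)|E$.
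By Fact \ref{fact:basic}(1), a subgroup of finite index in $\phi\,\kk_1(F)$ maps into $\kk_1(E)$.
By Lemma \ref{lem:descent}, a subgroup of finite index lies in $\kk_1(F')$ for some curve subfield $F'$ of $L$.
Applying the same result to $\phi^{-1}$ and $F'$, and using Fact \ref{fact:basic}(2), we get commensurability.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
An element of $\Isom^i_F(K,L)$ respects constants and rational subgroups, so the canonical maps are defined.
By Theorem \ref{thm:field}, it suffices to know that each $\phi$ in the target is compatible with curves.
In (1) this holds by definition.
In (2)(a) it is Theorem \ref{thm:unc}, and in (2)(b) it is Theorem \ref{thm:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose primitive $\ell$-th roots of unity in $k$ and $l$.
By Kummer theory, an isomorphism $\Phi:\Gc_L^a\to\Gc_K^a$ is dual to an isomorphism $\phi:\kk_1(K)\to\kk_1(L)$.
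Other choices change $\phi$ by a scalar.

By the Merkurjev-Suslin theorem \cite{MS}, the kernel of $\kk_1(K)^{\otimes2}\to\kk_2(K)$ is the kernel of the cup product into $\HH^2(\Gc_K,\Z/\ell)$.
This is also the kernel of the cup product into $\HH^2(\Gc_K^c,\Z/\ell)$; see \cite[\S8]{Top16}.
So $\phi$ is compatible with $\kk_2$ whenever $\Phi$ lifts to an isomorphism $\Gc_L^c\to\Gc_K^c$.
The conditions ``rat'' and ``const'' on $\Phi$ are dual to those on $\phi$.
Theorem \ref{thm:A} now follows from Theorem \ref{thm:B}.
\end{proof}

\end{document}
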